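\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathrm{G}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\hook}{\lrcorner\,}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\spa}[1]{\operatorname{span}(#1)}
\numberwithin{equation}{section}

\begin{document}

\title{Closed $\G_2$-eigenforms and a two-dimensional ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

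\begin{abstract}
Freibert and Salamon showed that a seven-dimensional Lie algebra with a
nilpotent ideal of codimension one carries no closed $\G_2$-eigenform for the
Laplacian. We give a short proof that needs no classification, no case
distinction between Lie algebras and no computer algebra. Exactness of the
three-form singles out a two-dimensional ideal. The eigenform equation then
imposes relations on two traces and two coefficients built from the torsion, and
these relations have no real solution. The same ideal rules out invariant exact
$\G_2$-structures on the associated compact solvmanifolds.
\end{abstract}

\maketitle

\section{Introduction}

A $\G_2$-structure on a seven-manifold is a three-form $\varphi$ of a certain
open algebraic type, and it determines a Riemannian metric. The holonomy of this
metric lies in $\G_2$ when $\varphi$ is both closed and coclosed. In order to
reach such structures from merely closed ones, Bryant \cite{Br} proposed the
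Laplacian flow $\dot\varphi_t=\Delta_{\varphi_t}\varphi_t$. The solutions that
move by scaling alone start at \emph{closed $\G_2$-eigenforms}, that is, at
solutions of
\[
d\varphi=0,\qquad \Delta_\varphi\varphi=\mu\varphi,\qquad
\mu\in\bR\setminus\{0\}.
\]
They form the case $\lambda=0$ of the $\lambda$-quadratic closed
$\G_2$-structures studied in \cite{Br,Ba}.

There are none on compact manifolds \cite{Br,LW}, and Lauret \cite{L} asked
whether homogeneous examples exist. Nicolini \cite{N} excluded them in a family
of solvable Lie groups, under an assumption on the torsion. Freibert and Salamon
\cite{FS} then gave a negative answer for all \emph{almost nilpotent} Lie
algebras $\mfg$, meaning those with a nilpotent ideal $\mfh$ of codimension one.
They also showed that such a $\mfg$ has no exact $\G_2$-structure if it is
strongly unimodular. This extended \cite{FFR}, and was in turn extended to all
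strongly unimodular solvable Lie algebras in \cite{FMR}.

The argument in \cite{FS}, which is the only one we know for the eigenform
theorem, narrows the $34$ possibilities for $\mfh$ down to five. It reduces
these to two using the classification of nilpotent Lie algebras with half-flat
structures and a computer calculation. For each of the two, it determines the
derivations and normal forms and eliminates the resulting polynomial system.

We reprove both non-existence theorems without identifying $\mfh$; they are
Theorems \ref{th:exact} and \ref{th:main} below. If $\varphi$ is exact, then
some term $\mfa$ of the descending central series of $\mfh$ is a plane. Let $T$
and $s$ be the traces on $\mfh$ and on $\mfa$ of the bracket with a unit normal
to $\mfh$. Let $t$ and $P$ be the Pfaffians of the torsion two-form $\tau$ on
$\mfa$ and on $\mfh$. For an eigenform with $\mu=1$, we find that
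\[
st=1,\qquad T=t-s,\qquad 2TP=-7,\qquad s^2+2T^2\le 7 .
\]
Two elementary inequalities for elements of the Lie algebra of $\G_2$ show that
these conditions are incompatible. Besides linear algebra and the definition of
$\tau$, the eigenform theorem uses only two standard formulae for scalar
curvature.

Two of the ingredients have earlier sources. That exactness produces a
distinguished plane, on which the trace cannot vanish, is an idea of
\cite[Proposition 4.2 and Theorem 5.5]{FS}. There the plane is found in the
ascending central series, and it is compared with the descending one case by
case. The device of differentiating $\tau^3$ is Bryant's \cite[(4.66)]{Br}, who
applied it to compact manifolds. What we add is the identity $T=t-s$, the sign
criterion of Lemma \ref{le:pfaffian}(b), and the observation that these few
scalar relations suffice.

Section \ref{sec:prelim} collects the background and proves the two
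inequalities. The ideal $\mfa$ is constructed in Section \ref{sec:reduction}.
We apply it to exact $\G_2$-structures in Section \ref{sec:exact} and to
eigenforms in Section \ref{sec:eigenforms}; the latter section does not depend
on the former.

\section{Preliminaries}\label{sec:prelim}

\subsection{$\G_2$-structures on vector spaces}
The facts recalled here can be found in \cite[\S2]{Br}. A three-form $\varphi$
on a seven-dimensional real vector space is a \emph{$\G_2$-structure} if there
is a basis $(e_1,\dots,e_7)$, called \emph{adapted}, in which
\[
\varphi=(\sigma+e^{56})\wedge e^7+e^{135}-e^{146}-e^{236}-e^{245},
\qquad \sigma:=e^{12}+e^{34}.
\]
Adapted bases are declared to be orthonormal and oriented. We write
$\vol:=e^{1234567}$, and give forms the norm for which the monomials
$e^{i_1\dots i_k}$, $i_1<\dots<i_k$, are orthonormal. The Hodge dual of
$\varphi$ is
\begin{equation}\label{eq:psi}
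\psi:=\star\varphi
=e^{1234}+\sigma\wedge e^{56}+e^{1367}+e^{1457}+e^{2357}-e^{2467}.
\end{equation}
The stabiliser $\G_2$ of $\varphi$ is transitive on orthonormal pairs. Hence
every such pair is the pair $(e_5,e_6)$ of some adapted basis, and then
$\varphi(e_5,e_6,\cdot)=e^7$.

The Lie algebra of $\G_2$ is identified with the space $\Lambda^2_{14}$ of
two-forms $\tau$ such that $\tau\wedge\varphi=-\star\tau$. These satisfy
$\tau\wedge\psi=0$ and are orthogonal to every $X\hook\varphi$. Taking $X=e_7$
gives
\begin{equation}\label{eq:primitive}
\langle\tau,\sigma\rangle=-\tau(e_5,e_6).
\end{equation}
Moreover, each $\tau\in\Lambda^2_{14}$ is $\G_2$-conjugate to
$a\,e^{12}+b\,e^{34}+c\,e^{56}$ for some $a,b,c$ with $a+b+c=0$.

Part (a) of the next lemma is Bryant's inequality
$|\tau^3|^2\le\frac23|\tau|^6$, applied to a single coefficient of $\tau^3$.

\begin{lemma}\label{le:pfaffian}
Let $\tau\in\Lambda^2_{14}$. In an adapted basis, set $t:=\tau(e_5,e_6)$ and
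define $P\in\bR$ by $e^7\wedge\tau^3=6P\,\vol$. Then:
\begin{itemize}
\item[(a)] $54P^2\le|\tau|^6$.
\item[(b)] If $t>0$ and $2t^2\ge|\tau|^2$, then $P\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $a,b,c$ as above, $|6P|\le|\tau^3|=6|abc|$. Since $a+b+c=0$, the
formula for the discriminant of a cubic gives
\[
(a^2+b^2+c^2)^3-54(abc)^2=2(a-b)^2(b-c)^2(c-a)^2\ge0 .
\]

(b) Put $V:=\spa{e_1,\dots,e_4}$ and write
\[
\tau\equiv t\,e^{56}+e^5\wedge\beta+e^6\wedge\gamma+\kappa \pmod{e^7},
\qquad \beta,\gamma\in V^*,\quad\kappa\in\Lambda^2V^*.
\]
Cubing, and identifying $\Lambda^4V^*$ with $\bR$ by means of $e^{1234}$, we get
\[
2P=t\,\kappa^2-2\,\beta\wedge\gamma\wedge\kappa .
\]
The hypothesis implies $|\beta|^2+|\gamma|^2+|\kappa|^2\le t^2$, and in
particular $|\kappa|\le t$. The form $\sigma$ is self-dual on $V$ with
$|\sigma|^2=2$, and $\langle\kappa,\sigma\rangle=-t$ by \eqref{eq:primitive}.
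So the self-dual part $\kappa^+$ of $\kappa$ satisfies $2|\kappa^+|^2\ge t^2$,
and
\[
\kappa^2=2|\kappa^+|^2-|\kappa|^2\ge t^2-|\kappa|^2\ge|\beta|^2+|\gamma|^2 .
\]
Therefore $2P\ge t\,(|\beta|^2+|\gamma|^2)-2t\,|\beta||\gamma|\ge0$.
\end{proof}

\subsection{Closed $\G_2$-structures and eigenforms}
A closed $\G_2$-structure $\varphi$ on a manifold has a \emph{torsion two-form}
$\tau$, with values in $\Lambda^2_{14}$, for which
\begin{equation}\label{eq:torsion}
d\psi=\tau\wedge\varphi=-\star\tau,\qquad \Delta_\varphi\varphi=d\tau,\qquad
\Scal=-\tfrac12|\tau|^2;
\end{equation}
see \cite[\S4]{Br}. If $\varphi$ is a closed eigenform, then $d\tau=\mu\varphi$,
and differentiating $\tau\wedge\psi=0$ gives $7\mu=|\tau|^2$. Thus $\mu>0$.
Replacing $\varphi$ by $c^3\varphi$ replaces $\mu$ by $\mu/c^2$, so we can
arrange that
\begin{equation}\label{eq:eigenform}
d\tau=\varphi,\qquad |\tau|^2=7 .
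\end{equation}

\subsection{Left-invariant forms and metrics}
We identify left-invariant tensors on a Lie group with tensors on its Lie
algebra. The differential of a two-form $\chi$ is then
\begin{equation}\label{eq:d2}
d\chi(X,Y,Z)=-\chi([X,Y],Z)+\chi([X,Z],Y)+\chi(X,[Y,Z]).
\end{equation}
Let $\theta$ be the one-form $\theta(X):=\tr\ad_X$. The Lie derivative along $X$
multiplies a volume form by $-\theta(X)$. Hence, on a Lie algebra of dimension
$n$,
\begin{equation}\label{eq:top}
d\eta=-\theta\wedge\eta\qquad\text{for every $(n-1)$-form $\eta$.}
\end{equation}
Finally, by \cite[Corollary 7.39]{Be}, a left-invariant metric with orthonormal
basis $(e_i)$ has scalar curvature
\begin{equation}\label{eq:scal}
\Scal=-\tfrac14\sum_{i,j}\bigl|[e_i,e_j]\bigr|^2
-\tfrac12\sum_i\tr\bigl(\ad_{e_i}^2\bigr)-|\theta|^2 .
\end{equation}

\section{Reduction to a two-dimensional ideal}\label{sec:reduction}

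From now on, $\mfg$ is a seven-dimensional real Lie algebra and $\mfh$ is a
nilpotent ideal of codimension one. The terms $\mfh^0:=\mfh$,
$\mfh^{i+1}:=[\mfh,\mfh^i]$ of the descending central series are ideals of
$\mfg$. We denote by $\mfa$ the last of them whose dimension is at least two.

\begin{proposition}\label{pro:plane}
Let $\varphi=d\chi$ be an exact $\G_2$-structure on $\mfg$, where
$\chi\in\Lambda^2\mfg^*$. Then there is an adapted basis with
\[
\mfh=\spa{e_1,\dots,e_6},\qquad \mfa=\spa{e_5,e_6},
\]
such that the endomorphism $f:=[\,\cdot\,,e_7]$ of $\mfh$ and the numbers
$s:=\tr(f|_\mfa)$ and $t:=\chi(e_5,e_6)$ satisfy
\begin{equation}\label{eq:st}
st=1,\qquad t>0 .
\end{equation}
\end{proposition}

\begin{proof}
As $\dim[\mfh,\mfa]\le1$, there is a unit vector $X\in\mfa$ with
$[\mfh,\mfa]\subseteq\bR X$. Nilpotency of $\mfh$ forces $[\mfh,X]=0$. So for
$Y\in\mfa$ and $Z\in\mfh$, formula \eqref{eq:d2} gives
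\[
\varphi(X,Y,Z)=\chi(X,[Y,Z])=0 .
\]
The linear map $Y\mapsto\varphi(X,Y,\cdot)$ therefore sends $\mfa$ into the
annihilator of $\mfh$, which is a line. Its kernel is $\bR X$, because
$\varphi(X,Y,\cdot)$ has norm one when $X,Y$ are orthonormal. Hence
$\dim\mfa=2$, and $\mfa$ is Abelian since $X$ is central in $\mfh$.

Order an orthonormal basis $(e_5,e_6)$ of $\mfa$ so that $t\ge0$, and extend it
to an adapted basis. We have just seen that $e^7=\varphi(e_5,e_6,\cdot)$
vanishes on $\mfh$, so $\mfh=\spa{e_1,\dots,e_6}$. Using \eqref{eq:d2} once
more,
\[
1=\varphi(e_5,e_6,e_7)=\chi(fe_5,e_6)+\chi(e_5,fe_6)=st .\qedhere
\]
\end{proof}

\section{Exact $\G_2$-structures on compact solvmanifolds}\label{sec:exact}

\begin{definition}
A solvable Lie algebra with nilradical $\mfn$ is \emph{strongly unimodular} if
each of its elements acts with trace zero on each quotient $\mfn^i/\mfn^{i+1}$
of the descending central series of $\mfn$.
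\end{definition}

Since $\mfa$ was chosen from a descending central series, we obtain
\cite[Theorem 5.5]{FS} at once.

\begin{theorem}\label{th:exact}
There is no exact $\G_2$-structure on a strongly unimodular almost nilpotent Lie
algebra of dimension seven.
\end{theorem}

\begin{proof}
If there were one, Proposition \ref{pro:plane} would give $s\ne0$. Then $\mfg$
is not nilpotent, so its nilradical is $\mfh$. But if $\mfa=\mfh^k$, then $s$ is
the sum of the traces of $f$ on the quotients $\mfh^i/\mfh^{i+1}$ with $i\ge k$,
and these all vanish.
\end{proof}

Suppose that a simply-connected solvable Lie group $G$ has a cocompact lattice
$\Gamma$. Then its Lie algebra $\mfg$ is strongly unimodular \cite{G}, and the
natural map $H^*(\mfg)\to H^*_{dR}(\Gamma\backslash G)$ is injective
\cite[Theorem 3.2.10]{TO}. Thus we have:

\begin{corollary}
If, in addition, $\mfg$ is almost nilpotent of dimension seven, then no exact
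$\G_2$-structure on $\Gamma\backslash G$ is induced by a left-invariant
three-form on $G$.
\end{corollary}

We make no assertion about non-invariant structures, to which the last clause of
\cite[Corollary 5.6]{FS} refers.

\section{Closed $\G_2$-eigenforms in the almost nilpotent case}
\label{sec:eigenforms}

We now come to the main result, which is \cite[Theorem 6.1]{FS}.

\begin{theorem}\label{th:main}
There is no closed $\G_2$-eigenform on an almost nilpotent Lie algebra of
dimension seven.
\end{theorem}

Suppose that $\varphi$ is one, normalised as in \eqref{eq:eigenform}. Apply
Proposition \ref{pro:plane} with $\chi=\tau$, and keep its notation
$e_1,\dots,e_7$, $f$, $s$, $t$. Let $P$ be as in Lemma \ref{le:pfaffian}, and set
$T:=\tr f$.

\begin{lemma}\label{le:relations}
These numbers satisfy
\[
\text{\rm(a)}\ \ 2TP=-7,\qquad
\text{\rm(b)}\ \ T=t-s,\qquad
\text{\rm(c)}\ \ s^2+2T^2\le7 .
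\]
\end{lemma}

\begin{proof}
For $Z\in\mfh$, the operator $\ad_Z$ is nilpotent on $\mfg$. Hence
$\theta=-Te^7$, and by \eqref{eq:top} every six-form $\eta$ on $\mfg$ satisfies
$d\eta=Te^7\wedge\eta$.

(a) Take $\eta=\tau^3$. By \eqref{eq:torsion} and \eqref{eq:eigenform},
\[
6TP\,\vol=d(\tau^3)=3\,\tau^2\wedge\varphi=-3\,\tau\wedge\star\tau=-21\,\vol .
\]

(b) Take $\eta=\sigma\wedge\psi$, which equals $2e^{123456}$ by \eqref{eq:psi}.
This gives
\[
2T\,\vol=d\sigma\wedge\psi+\sigma\wedge d\psi .
\]
By \eqref{eq:torsion} and \eqref{eq:primitive}, the last term is
$-\langle\sigma,\tau\rangle\vol=t\,\vol$. Since $\mfa$ is an ideal, $\sigma$ and
$d\sigma$ are pulled back from $\mfg/\mfa$, so $d\sigma$ involves neither $e^5$
nor $e^6$. The only summand of $\psi$ that contributes to the seven-form
$d\sigma\wedge\psi$ is therefore $\sigma\wedge e^{56}$. Now $f$ has trace $T-s$
on $\mfh/\mfa$, so \eqref{eq:top} on the five-dimensional Lie algebra
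$\mfg/\mfa$ reads $d(e^{1234})=(T-s)\,e^7\wedge e^{1234}$. Thus
\[
d\sigma\wedge\psi=d\sigma\wedge\sigma\wedge e^{56}
=d(e^{1234})\wedge e^{56}=(T-s)\,\vol .
\]
Altogether, $2T=(T-s)+t$.

(c) We have $\Scal=-\frac72$ by \eqref{eq:torsion} and \eqref{eq:eigenform}. In
\eqref{eq:scal}, discard the brackets $[e_i,e_j]$ with $i,j\le6$, and note that
$\tr(\ad_{e_i}^2)=0$ for $i\le6$. Writing $S:=\frac12(f+f^*)$ for the symmetric
part of $f$, we obtain
\[
\tfrac72\ge\tfrac12\tr(f^*f)+\tfrac12\tr(f^2)+T^2=\tr(S^2)+T^2 .
\]
Finally, $\tr(S^2)\ge S_{55}^2+S_{66}^2\ge\frac12s^2$, because
$S_{55}+S_{66}=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{le:pfaffian}(a) gives $P^2\le 7^3/54$. So by Lemma
\ref{le:relations}(a),
\[
T^2=\frac{49}{4P^2}\ge\frac{27}{14}.
\]
Using $st=1$ and Lemma \ref{le:relations}(b), we deduce that
\[
s^2+\frac1{s^2}=T^2+2\ge\frac{55}{14}>\frac72+\frac27 ,
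\]
so $s^2$ lies outside the interval $[\frac27,\frac72]$. On the other hand, Lemma
\ref{le:relations}(c) gives $s^2\le7-\frac{27}7<\frac72$. Hence $s^2<\frac27$,
that is,
\[
2t^2>7=|\tau|^2 .
\]
As $t>0$, Lemma \ref{le:pfaffian}(b) yields $P\ge0$, and we also have
$T=t-1/t>0$. This contradicts $2TP=-7$.
\end{proof}

\begin{remark}
We have not assumed that $e_7\hook\tau=0$, nor that the induced
$\mathrm{SU}(3)$-structure on $\mfh$ is half-flat. In the arXiv version of
\cite[\S3]{FS}, both properties are derived from the assertion that an element
of $\Lambda^2_{14}$ restricts to a $(1,1)$-form on $\mfh$. That assertion needs
more than linear algebra, as the element $e^{17}-e^{36}$ of $\Lambda^2_{14}$
shows. The proof above does not pass through this step.
\end{remark}

\end{document}
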